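\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\hp}{\mathbin{\#}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[The Heisenberg product without cocommutativity]
{The Heisenberg product without cocommutativity: from descents to all natural endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Ferrer Santos and Moreira gave a combinatorial rule for the Heisenberg product of non-commutative symmetric functions. As an identity between operators on a Hopf algebra, their rule can fail when the coproduct is not cocommutative. We give a rule valid for every graded bialgebra over every commutative ring, and we show that it computes the Heisenberg product of \emph{all} natural linear endomorphisms. To this end we classify those endomorphisms. For connected bialgebras the classification proves a conjecture of Grinberg. Without connectedness there are further infinite sums, governed over a field by the polynomial identities of matrices. In the connected case we obtain a Hopf algebra, and we construct isomorphisms over the integers from the Heisenberg product to the external product and, after completion, to the internal product. Finally, we prove that the kernel of the projection onto symmetric functions has nilpotency index exactly $2n-1$ in each degree $n\ge3$.
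\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General description of the results}

Figure~\ref{F:spaces} shows the spaces that occur in this paper. The two on the right are classical. Our aim is to carry the theory of the Heisenberg product from them to the two on the left.

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
\widehat\PP&\supset&\PP&\overset{\rho}{\twoheadrightarrow}&\Sigma&\twoheadrightarrow&\Lambda\\[2pt]
\text{\scriptsize natural endomorphisms of}&&\text{\scriptsize twisted}&&
\text{\scriptsize non-commutative}&&\text{\scriptsize symmetric}\\[-4pt]
\text{\scriptsize connected graded bialgebras}&&\text{\scriptsize projections}&&
\text{\scriptsize symmetric functions}&&\text{\scriptsize functions}
\end{array}
\]
\caption{The spaces under consideration.}\label{F:spaces}
\end{figure}

The Heisenberg product of two linear endomorphisms of a bialgebra $H$ is
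\begin{equation}\label{E:def}
(f\hp g)(h)=\sum f(h_1)_2\;g\bigl(h_2\,f(h_1)_1\bigr).
\end{equation}
Aguiar, Ferrer Santos and Moreira \cite{AFM} worked in characteristic zero and viewed $\Sigma$ as a space of operators on a tensor algebra. They proved that $\Sigma$ is closed under $\hp$, with
\begin{equation}\label{E:AFM}
X_\alpha\hp X_\beta=\sum_{n}\ \sum_{M\in\mathcal M^n_{\alpha,\beta}}X_{c(M)}.
\end{equation}
Here $M$ is a matrix over $\N$ with entry sum $n$, whose rows and columns are numbered from $0$. Its corner entry $m_{00}$ is zero, the columns $1,2,\dots$ have sums $\alpha$, and the rows $1,2,\dots$ have sums $\beta$. The composition $c(M)$ lists the non-zero entries row by row. They deduced that $(\Sigma,\hp,\Delta)$ is a Hopf algebra, isomorphic to the one given by the external product.

The tensor algebra is cocommutative. For a general $H$, the operators that correspond to the $X_\alpha$ do not even span a space closed under $\hp$. The same difficulty arises for composition. There Patras \cite{Patras} treated the commutative and cocommutative cases, and Grinberg \cite{Grinberg} treated the general case by twisting the operators with permutations. Grinberg's paper is the closest to ours. It gives the composition and convolution rules for the twisted operators, proves their linear independence, and introduces the Hopf algebra $\mathrm{PNSym}$ that they span, which is our $\PP$. It also conjectures that their infinite linear combinations exhaust the natural endomorphisms of connected graded bialgebras. In the ungraded setting, the operations built from the structure maps of a bialgebra were described by Pirashvili \cite{Pirashvili}.

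We prove the following over an arbitrary non-zero commutative ring.

\begin{enumerate}
\item The Heisenberg product of two twisted operators, on any graded bialgebra, is given by a rule with non-negative integer coefficients that specializes to \eqref{E:AFM} (Theorem~\ref{T:rule}).
\item Every natural endomorphism of graded bialgebras, connected or not, has a unique expansion in twisted operators (Theorem~\ref{T:natural}). The connected case is Grinberg's conjecture. Thus there is no larger class of natural operators to which the rule could be extended.
\item The space $(\PP,\hp,\Delta)$ is a Hopf algebra. It is isomorphic to $\mathrm{PNSym}$ by a map that lifts the isomorphism of \cite{AFM} (Theorems~\ref{T:hopf} and~\ref{T:external}).
\item On $\widehat\PP$ and on $\widehat\Sigma$, the Heisenberg and internal products are isomorphic (Theorem~\ref{T:internal}). For $\widehat\Sigma$ this corrects a negative assertion in \cite{AFM}.
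\item For $n\ge3$, the kernel of $\PP_n\to\Lambda_n$ has nilpotency index exactly $2n-1$ under composition. This determines the lowest degree that a Heisenberg product of elements of the kernel can reach (Theorem~\ref{T:nil}).
\end{enumerate}

The first two results occupy Part~1 and the other three Part~2. Two technical lemmas are proved in the Appendix. Our classification is for bialgebras. We do not classify the operations that are defined only on non-connected Hopf algebras, such as those involving the antipode.

\subsection{Terminology and conventions}

We fix a non-zero commutative ring $\kk$. Modules are not assumed to be flat or finitely generated. Gradings are by $\N=\{0,1,\dots\}$ and carry no signs. Morphisms of graded objects preserve degrees, and $p_a$ is the projection onto degree $a$. A graded bialgebra is \emph{connected} if $H_0=\kk1$. We use Sweedler's notation, and write $[n]=\{1,\dots,n\}$.

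The \emph{external} product of endomorphisms is the convolution $f\star g$, with unit $\iota\varepsilon$. The \emph{internal} product is $f\bullet g=g\circ f$. With this order of composition it restricts to the internal product of $\Sigma$ used in \cite{AFM}. A hat denotes the direct product of the homogeneous components.

A \emph{natural endomorphism} on a category of graded bialgebras is a family of linear maps $\theta_H:H\to H$ that commutes with all morphisms. We do not require $\theta_H$ to preserve degrees.

\part{Arbitrary graded bialgebras}

\section{The Heisenberg product of twisted projections}\label{S:rule}

A \emph{biorder} is a finite set $I$ with two total orders, called the \emph{product order} and the \emph{coproduct order}. A \emph{weighted biorder} is a pair $A=(I,a)$ with $a\in\N^I$, taken up to isomorphism. Its length is $\ell(A)=|I|$ and its degree is $|A|=\sum a_i$. It is \emph{positive} if every $a_i$ is positive; this includes the empty biorder.

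\begin{definition}
The \emph{twisted projection} associated with $A=(I,a)$ is the natural endomorphism
\[
P_A(h)=P_{I,a}(h)=\sum\ \prod_{i\in I}p_{a_i}(h_i).
\]
The $|I|$ Sweedler factors of $h$ are labelled by $I$ along the coproduct order, and they are multiplied along the product order. In particular $P_\emptyset=\iota\varepsilon$.
\end{definition}

These are the operators $p_{\alpha,\sigma}$ of \cite{Grinberg}, where $\sigma$ is the permutation that compares the two orders.

We need three constructions on biorders.
\begin{itemize}
\item The biorder $I^+$ is $I$ with a new element $0$, which is \emph{first} in the product order and \emph{last} in the coproduct order.
\item The set $I\times J$ carries two lexicographic orders. Its product order uses the product orders of $I$ and $J$, and compares the $J$-coordinates first. Its coproduct order uses their coproduct orders, and compares the $I$-coordinates first.
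\item We set $I\hp J=(I^+\times J^+)\setminus\{(0,0)\}$.
\end{itemize}

\begin{theorem}\label{T:rule}
On every graded bialgebra,
\begin{equation}\label{E:rule}
P_{I,a}\hp P_{J,b}=\sum_m P_{I\hp J,\,m},
\end{equation}
where $m$ runs over the elements of $\N^{I\hp J}$ such that
\[
\sum_{j\in J^+}m_{ij}=a_i\quad(i\in I),\qquad
\sum_{i\in I^+}m_{ij}=b_j\quad(j\in J).
\]
\end{theorem}

For example, if $H$ is connected then
\[
(p_2\hp p_2)(h)=p_2(h)+\sum p_1(h_2)\,p_1(h_3)\,p_1(h_1)+(p_2\star p_2)(h).
\]
Formula \eqref{E:AFM} would give $p_1\star p_1\star p_1$ as the middle term. By the uniqueness in Theorem~\ref{T:natural}, the actual middle term is not a linear combination of convolutions of projections.

\begin{proof}[Proof of Theorem~\ref{T:rule}]
Put $f=P_{I,a}$ and $g=P_{J,b}$. Then
\[
(f\otimes\mathrm{id})\Delta(h)=\sum u\otimes h_0,
\qquad u=\prod_{i\in I}p_{a_i}(h_i),
\]
where the Sweedler factors of $h$ are labelled by $I^+$. We must compute $\sum u_2\,g(h_0u_1)$. This requires splitting $h_0$ into factors labelled by $J$, and splitting $u$ into factors labelled by $J^+$. The last factor of $u$, which has label $0$, is $u_2$.

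The coproduct is multiplicative and graded. Hence splitting $u$ amounts to replacing each $p_{a_i}(h_i)$ by
\[
\sum\ \bigotimes_{j\in J^+}p_{m_{ij}}(h_{ij}),
\qquad\text{summed over }\sum_{j\in J^+}m_{ij}=a_i.
\]
Likewise $h_0$ is replaced by $\sum\bigotimes_{j\in J}p_{m_{0j}}(h_{0j})$, with no condition on the $m_{0j}$. By coassociativity, the $h_{ij}$ are the Sweedler factors of $h$ labelled along the coproduct order of $I\hp J$.

For $j\in J$, the factor of $h_0u_1$ with label $j$ is $\prod_{i\in I^+}p_{m_{ij}}(h_{ij})$. The projection $p_{b_j}$ keeps this factor if $\sum_im_{ij}=b_j$ and kills it otherwise. Therefore
\[
(f\hp g)(h)=\sum_m\sum\ \Bigl(\prod_{i\in I}p_{m_{i0}}(h_{i0})\Bigr)
\prod_{j\in J}\ \prod_{i\in I^+}p_{m_{ij}}(h_{ij}).
\]
The factors appear in the product order of $I\hp J$, as required.
\end{proof}

We shall also use the classical action of a Heisenberg double on its underlying bialgebra (compare \cite[\S9.4]{Montgomery}).

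\begin{lemma}\label{L:Phi}
For $f\in\End(H)$ put $\Phi(f)(h)=\sum h_2f(h_1)$. Then $\Phi(\iota\varepsilon)=\mathrm{id}$, and
\[
\Phi(f\hp g)=\Phi(f)\bullet\Phi(g),\qquad
\Phi(P_{I,a})=\sum_{a_0\ge0}P_{I^+,(a_0,a)}.
\]
\end{lemma}

\begin{proof}
The coproduct of $\Phi(f)(h)$ is $\sum h_2f(h_1)_1\otimes h_3f(h_1)_2$. Hence
\[
\Phi(g)\bigl(\Phi(f)(h)\bigr)=\sum h_3\,f(h_1)_2\,g\bigl(h_2f(h_1)_1\bigr)=\Phi(f\hp g)(h).
\]
The other two identities follow from the definitions.
\end{proof}

\section{The Heisenberg product of natural endomorphisms}\label{S:natural}

Given a scalar $c_A$ for each weighted biorder $A$, put
\[
\theta_r=\sum_{\ell(A)=r}c_AP_A.
\]
This is well defined, because only finitely many of its terms are non-zero on each $H_n$. We call the series $\sum_r\theta_r$ \emph{locally finite} if, for every graded bialgebra $H$ and every $h\in H$, we have $\theta_r(h)=0$ for all large $r$.

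A weighted biorder of length $r$ can be written uniquely as a pair $(a,\tau)\in\N^r\times S_r$. Here $I=[r]$, the product order is the usual one, and the coproduct order is $\tau(1),\dots,\tau(r)$. For $a\in\N^r$ define the non-commutative polynomial
\[
Q_a=\sum_{\tau\in S_r}c_{(a,\tau)}\,y_{\tau(1)}\cdots y_{\tau(r)}.
\]

\begin{theorem}\label{T:natural}\leavevmode
\begin{enumerate}
\item The natural endomorphisms of connected graded bialgebras are exactly the possibly infinite sums $\sum c_AP_A$ over positive $A$.
\item The natural endomorphisms of all graded bialgebras are exactly the locally finite series $\sum_r\theta_r$.
\item Suppose that $\kk$ is a field. A series is locally finite if and only if the following holds for all $n$ and $N$: for all but finitely many sequences $a$ with sum $n$, the polynomial $Q_a$ vanishes identically on the matrix algebra $M_N(\kk)$.
\end{enumerate}
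In \textup{(1)} and \textup{(2)} the coefficients $c_A$ are unique.
\end{theorem}

Infinite series really occur in (2), even in a single degree. An alternating multilinear polynomial in more than $N^2$ variables vanishes on $M_N(\kk)$. So, over a field,
\[
h\longmapsto\sum_{r\ge1}\ \sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\sum h_{\sigma(1)}\cdots h_{\sigma(r)}
\]
is a natural endomorphism, and it has infinitely many non-zero coefficients in degree $0$.

The proof reduces the question to coalgebras. By a \emph{non-counital coalgebra} we mean a graded module $D$ with a coassociative graded map $\delta:D\to D\otimes D$; no counit is required. It is \emph{conilpotent} if each element is killed by some iterate $\delta^{[s]}:D\to D^{\otimes s}$. For $A=(I,a)$ of length $r\ge1$, define
\[
\delta_A:D\to D^{\otimes r},\qquad
d\mapsto\sum\ \bigotimes_{i\in I}p_{a_i}(d_i),
\]
with the same conventions on orders as for $P_A$.

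For a graded module $V$, let $C(V)=\bigoplus_{s\ge1}V^{\otimes s}$, with deconcatenation as $\delta$. Let $\pr:C(V)\to V$ be the projection.

\begin{lemma}\label{L:conil}
Let $r\ge1$, and let $\phi_D:D\to D^{\otimes r}$ be linear maps, natural on conilpotent non-counital coalgebras. Then $\phi=\sum_{\ell(A)=r}c_A\delta_A$ for some scalars $c_A$. The same holds, with $A$ positive, on the subcategory defined by $D_0=0$.
\end{lemma}

\begin{proof}
The map $e=\sum_{s\ge1}\delta^{[s]}:D\to C(D)$ is a morphism, and $\pr\circ e=\mathrm{id}$. By naturality,
\begin{equation}\label{E:cofree}
\phi_D=\chi_D\circ e,\qquad\text{where }\chi_V=\pr^{\otimes r}\circ\phi_{C(V)}.
\end{equation}
The maps $\chi_V:C(V)\to V^{\otimes r}$ are natural in the graded module $V$.

Fix $b\in\N^s$, and let $V$ be free on generators $x_1,\dots,x_s$ of degrees $b_1,\dots,b_s$. Then $Z_b=\chi_V(x_1\otimes\dots\otimes x_s)$ is a linear combination of words of length $r$ in the $x_i$. By naturality,
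\[
\chi(v_1\otimes\dots\otimes v_s)=Z_b(v_1,\dots,v_s)
\]
for elements $v_i$ of degree $b_i$ in any graded module. In particular $Z_b$ is additive in each variable.

Setting $x_i=0$ shows that every word of $Z_b$ contains $x_i$. Now replace $x_i$ by $x_i+x_i'$, where $x_i'$ is a new generator. A word containing $x_i$ at least twice would produce, with the same coefficient, a word containing both $x_i$ and $x_i'$. Additivity excludes this. So every word of $Z_b$ contains each variable exactly once.

It follows that $Z_b=0$ unless $s=r$, and that for $s=r$ it is a combination of permutations of $x_1\otimes\dots\otimes x_r$. Substituting in \eqref{E:cofree} gives the assertion. For the subcategory, use only modules with $V_0=0$.
\end{proof}

The next lemma is what allows us to remove connectedness.

\begin{lemma}\label{L:matrix}
Let $r\ge1$, and let $\phi_D:D\to D^{\otimes r}$ be linear maps, natural on all non-counital coalgebras. If $\phi_D=0$ whenever $D$ is conilpotent, then $\phi=0$.
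\end{lemma}

Its proof is in Appendix~\ref{P:matrix}.

\begin{proof}[Proof of Theorem~\ref{T:natural}]
The sums in (1) and (2) clearly define natural endomorphisms. Conversely, let $\theta$ be a natural endomorphism.

(1) Naturality for the unit $\kk\to H$ gives $\theta_H(1)=c_\emptyset1$, with $c_\emptyset$ independent of $H$. If $D$ is a non-counital coalgebra with $D_0=0$, let $B(D)$ be the tensor algebra on $D$, with
\[
\Delta(d)=1\otimes d+\delta(d)+d\otimes1\qquad(d\in D).
\]
This is a connected graded bialgebra. The restriction of $\theta_{B(D)}$ to $D$ has natural components $\phi^r_D:D\to D^{\otimes r}$. The morphism $D\to0$ shows that $\phi^0=0$. For $r\ge1$, Lemma~\ref{L:conil} gives $\phi^r=\sum_{\ell(A)=r}c_A\delta_A$ with $A$ positive.

Given a connected $H$, take $D=\bigoplus_{n>0}H_n$ with the reduced coproduct. Multiplication $B(D)\to H$ is a morphism of graded bialgebras, and it sends $\delta_A(h)$ to $P_A(h)$. Hence $\theta_H=\sum c_AP_A$.

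For uniqueness, fix a non-empty $A=(I,a)$ of length $r$. Let $V$ be free on generators $x_i$ of degrees $a_i$, for $i\in I$. Let $x_A\in C(V)$ be their tensor product in the coproduct order. Define a linear form $\lambda_A$ on the tensor algebra of $C(V)$ as follows: project to $C(V)^{\otimes r}$, apply $\pr^{\otimes r}$, and take the coefficient of the tensor of the $x_i$ in the product order. Then
\begin{equation}\label{E:dual}
\lambda_A\bigl(\delta_{A'}(x_A)\bigr)=
\begin{cases}1&\text{if }A'=A,\\0&\text{otherwise.}\end{cases}
\end{equation}
For positive $A$, evaluation in $B(C(V))$ gives $c_A=\lambda_A(\theta(x_A))$.

(2) Let $E$ be a graded coalgebra with counit. Extending its coproduct and counit multiplicatively makes the tensor algebra $T(E)$ a graded bialgebra. The restriction of $\theta_{T(E)}$ to $E$ has natural components $\phi_E^r:E\to E^{\otimes r}$. On any given element, almost all of them vanish. Naturality for $\varepsilon:E\to\kk$ gives $\phi^0=c_\emptyset\varepsilon$.

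Let $r\ge1$. To a non-counital coalgebra $D$, adjoin a group-like element $z$ of degree $0$:
\[
\widetilde D=\kk z\oplus D,\qquad
\Delta(d)=z\otimes d+\delta(d)+d\otimes z,\qquad\varepsilon(D)=0.
\]
Let $q:\widetilde D\to D$ be the projection. The maps $q^{\otimes r}\circ\phi^r_{\widetilde D}|_D$ are natural in $D$. By Lemma~\ref{L:conil} they agree with some $\sum_{\ell(A)=r}c_A\delta_A$ when $D$ is conilpotent. By Lemma~\ref{L:matrix}, applied to the difference, they agree with it for every $D$.

Now take $D=E$, forgetting the counit. The map $x\mapsto\varepsilon(x)z+x$ is a morphism of counital coalgebras $E\to\widetilde D$, and $q$ is a left inverse for it. Moreover $\phi^r(z)\in\kk z^{\otimes r}$ by naturality, so $q^{\otimes r}$ kills $\phi^r(z)$. Thus
\[
\phi_E^r(x)=q^{\otimes r}\phi^r_{\widetilde D}\bigl(\varepsilon(x)z+x\bigr)
=\sum_{\ell(A)=r}c_A\delta_A(x).
\]
Finally take $E=H$ and apply the morphism $T(H)\to H$. It sends $\phi^r_H(h)$ to $\theta_r(h)$. Hence the series $\sum_r\theta_r$ is locally finite and equals $\theta$. Uniqueness follows from \eqref{E:dual}: take $D=C(V)$, evaluate in $T(\widetilde D)$, and apply $q$ to each tensor factor. The coefficient $c_\emptyset$ is determined by $\phi^0$.

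(3) Assume the condition on the $Q_a$, and let $h\in H_n$. Over a field, $h$ lies in a finite-dimensional subcoalgebra $E$, and the algebra $E^*$ embeds in some $M_N(\kk)$. The tensor $\sum_\tau c_{(a,\tau)}\delta_{(a,\tau)}(h)$ is the image under $p_{a_1}\otimes\dots\otimes p_{a_r}$ of a tensor in $E^{\otimes r}$. The pairing of the latter with $y_1\otimes\dots\otimes y_r\in(E^*)^{\otimes r}$ is $\langle Q_a(y_1,\dots,y_r),h\rangle$. So it vanishes for almost all $a$ with sum $n$, and the series is locally finite.

Conversely, assume local finiteness. Let $E$ be the dual of the algebra $M_N(\kk[t]/(t^{n+1}))$, graded by $\deg t=1$. Since $E$ is finite-dimensional, $\theta_r$ vanishes on $E\subset T(E)$ for all large $r$. For such $r$, let $a\in\N^r$ have sum $n$. Pairing with $y_1t^{a_1}\otimes\dots\otimes y_rt^{a_r}$, where $y_i\in M_N(\kk)$, gives $Q_a(y_1,\dots,y_r)\,t^n=0$. Only finitely many sequences with sum $n$ have smaller length.
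\end{proof}

\begin{corollary}
The Heisenberg product of any two natural endomorphisms of graded bialgebras, or of connected graded bialgebras, is obtained by applying \eqref{E:rule} term by term to their expansions.
\end{corollary}

\begin{proof}
For fixed $h$, formula \eqref{E:def} evaluates $f$ at finitely many elements. So only finitely many lengths and degrees in the expansion of $f$ contribute. For each of these, the same holds for $g$.
\end{proof}

\part{Connected graded bialgebras}

\section{The Heisenberg product and the coproduct}\label{S:hopf}

From now on $H$ is connected. Then $p_0=\iota\varepsilon$, so deleting elements of weight zero from $A$ does not change $P_A$. Let $\PP=\bigoplus_n\PP_n$ be the span of the $P_A$, graded by $|A|$. By Theorem~\ref{T:natural}, the $P_A$ with $A$ positive form a basis of $\PP$, and $\widehat\PP$ is the space of all natural endomorphisms.

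We have $P_A\star P_B=P_{A\oplus B}$, where $A\oplus B$ is the disjoint union with $A$ placed before $B$ in both orders. The coproduct of $\PP$ is
\[
\Delta(P_{I,a})=\sum_{a'+a''=a}P_{I,a'}\otimes P_{I,a''}.
\]
The Hopf algebra $(\PP,\star,\Delta)$ is Grinberg's $\mathrm{PNSym}$.

A term of \eqref{E:rule} has degree $|A|+|B|-\sum_{i\in I,\,j\in J}m_{ij}$. This lies between $\max(|A|,|B|)$ and $|A|+|B|$, and the only term of top degree is $P_{A\oplus B}$. Lemma~\ref{L:Phi} gives
\begin{equation}\label{E:triangular}
\Phi(P_A)=P_A+\text{terms of higher degree}.
\end{equation}
So $\Phi$ is a bijection of $\widehat\PP$. In particular $\hp$ is associative, with unit $P_\emptyset$. It also follows that for $f_1,\dots,f_r\in\PP_n$,
\begin{equation}\label{E:bottom}
(f_1\hp\cdots\hp f_r)_n=f_1\bullet\dots\bullet f_r.
\end{equation}
Taking the component of degree $n$ in \eqref{E:rule}, we recover Grinberg's composition rule
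\begin{equation}\label{E:internal}
P_{I,a}\bullet P_{J,b}=\sum_mP_{I\times J,\,m},
\end{equation}
where $m\in\N^{I\times J}$ satisfies $\sum_jm_{ij}=a_i$ and $\sum_im_{ij}=b_j$.

Let $c(A)$ be the list of non-zero weights of $A$ in the product order. Define
\[
\rho:\PP\to\Sigma,\quad P_A\mapsto X_{c(A)},\qquad\qquad
\pi:\PP\to\Lambda,\quad P_A\mapsto h_{c(A)},
\]
where $h_\alpha$ is the complete homogeneous symmetric function.

Let $V$ be free of infinite rank, and make its elements primitive of degree one in $T(V)$. Then $\Sigma$ acts faithfully on $T(V)$, with $X_{(a_1,\dots,a_r)}$ acting as $p_{a_1}\star\dots\star p_{a_r}$. Since $T(V)$ is cocommutative, $P_A$ acts on it as $X_{c(A)}$. Thus $\rho$ is evaluation at $T(V)$, and it preserves all three products. Applying $\rho$ to \eqref{E:rule}, and placing $m_{ij}$ in column $i$ and row $j$, gives exactly \eqref{E:AFM}. Forgetting the product order as well gives the rule for $h_\alpha\hp h_\beta$ in \cite[\S3]{AFM}.

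\begin{theorem}\label{T:hopf}
The space $(\PP,\hp,\Delta)$ is a cocommutative Hopf algebra. The maps $\rho$ and $\pi$ are surjective morphisms of Hopf algebras onto $(\Sigma,\hp,\Delta)$ and $(\Lambda,\hp,\Delta)$.
\end{theorem}

\begin{proof}
On a tensor product $H\otimes H'$, the projection $p_a$ is $\sum_{a'+a''=a}p_{a'}\otimes p_{a''}$. Hence $f\in\PP$ acts on $H\otimes H'$ as $\Delta(f)$ does. From \eqref{E:def} we get
\[
(f\otimes f')\hp(g\otimes g')=(f\hp g)\otimes(f'\hp g').
\]
So $\Delta(f\hp g)$ and $\Delta(f)\hp\Delta(g)$ act in the same way on every $H\otimes H'$. They are therefore equal, since by \eqref{E:dual} the coefficient of $P_A\otimes P_B$ is recovered by acting on $x_A\otimes x_B$ and applying $\lambda_A\otimes\lambda_B$. Here we take $x_\emptyset=1$ and $\lambda_\emptyset=\varepsilon$.

The counit of $\PP$ is the coefficient of $P_\emptyset$. It is multiplicative by the lower bound on degrees. The coalgebra $\PP$ is cocommutative, graded and connected. So $\mathrm{id}-\iota\varepsilon$ is locally nilpotent under convolution, and an antipode exists. We have seen that $\rho$ and $\pi$ preserve $\hp$. They preserve $\Delta$ because the coproducts of $X_\alpha$ and $h_\alpha$ are given by the same splitting of weights.
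\end{proof}

\section{Isomorphisms with the external and internal products}\label{S:iso}

The isomorphism $\psi:(\Sigma,\star,\Delta)\to(\Sigma,\hp,\Delta)$ of \cite[\S10]{AFM} is the algebra map that fixes each $X_{(n)}$. It preserves $\Delta$ because these generators, together with $1$, span a subcoalgebra.

The algebra $(\PP,\star)$ is free on the $P_A$ with $A$ positive and \emph{indecomposable}, that is, non-empty and not a sum $A'\oplus A''$ of non-empty parts. These generators do not span a subcoalgebra with $1$, because deleting an element from an indecomposable biorder can make it decomposable. We replace them with better ones, using the idea of the isobaric decomposition of Ditters and Shay (see \cite[\S3]{Hazewinkel}).

\begin{theorem}\label{T:external}
There is an isomorphism of Hopf algebras
\[
\Theta:(\PP,\star,\Delta)\to(\PP,\hp,\Delta)
\]
such that $\rho\circ\Theta=\psi\circ\rho$.
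\end{theorem}

\begin{proof}
Let $R$ be an algebra, and let $U\in R[[x_i:i\in I]]$ have constant term $1$, the variables being central. Fix an enumeration of the vectors $b\in\N^I$ whose entries have greatest common divisor $1$. Then there is a unique ordered factorization
\begin{equation}\label{E:factor}
U=\prod_b\Gamma_b,\qquad \Gamma_b=1+\sum_{n\ge1}\gamma_{nb}\,x^{nb},\quad\gamma_{nb}\in R.
\end{equation}
Indeed, each non-zero $a\in\N^I$ is uniquely of the form $nb$. The coefficient of $x^a$ on the right is $\gamma_a$ plus products of two or more $\gamma$'s whose indices add up to $a$. This determines $\gamma_a$ recursively.

Take $R=(\PP,\star)$, and for a biorder $I$ put $G_I=\sum_{a\in\N^I}P_{I,a}\,x^a$. This series is group-like: $\Delta(G_I)=G_I\otimes G_I$, with the variables treated as scalars. Let $I'$ be the biorder on the set $I$ whose two orders both equal the product order of $I$. For each indecomposable $I$, define
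\[
U_I=\begin{cases}G_I&\text{if }|I|=1,\\ G_I\star G_{I'}^{-1}&\text{if }|I|\ge2.\end{cases}
\]
Let $\gamma_{I,a}$ be the coefficients in the factorization \eqref{E:factor} of $U_I$, and put $\gamma_{I,0}=1$. They have three properties.

\emph{(a) If $a$ is positive, then $\gamma_{I,a}$ is homogeneous of degree $\sum a_i$, and it equals $P_{I,a}$ modulo products of elements of positive degree.} This holds for the coefficient of $x^a$ in $U_I$, because $P_{I',a}$ is such a product when $|I|\ge2$. The recursion transfers it to $\gamma_{I,a}$.

\emph{(b) We have $\Delta(\gamma_{I,nb})=\sum_{s+t=n}\gamma_{I,sb}\otimes\gamma_{I,tb}$.} Indeed $U_I$ is group-like, so $\prod_b\Delta(\Gamma_b)=\prod_b(\Gamma_b\otimes\Gamma_b)$. Both sides are factorizations of the form \eqref{E:factor} over $\PP\otimes\PP$. By uniqueness, $\Delta(\Gamma_b)=\Gamma_b\otimes\Gamma_b$.

\emph{(c) If $|I|=1$, then $\gamma_{I,n}=p_n$. If $|I|\ge2$ and $a\ne0$, then $\rho(\gamma_{I,a})=0$.} The first claim is clear. The second follows from $\rho(U_I)=1$ and uniqueness.

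By (a), the $\gamma_{I,a}$ with $I$ indecomposable and $a$ positive freely generate $(\PP,\star)$. Let $\Theta:(\PP,\star)\to(\PP,\hp)$ be the algebra map that fixes them. The top component of a Heisenberg product is the external product. Hence, for homogeneous $f$, the element $\Theta(f)-f$ has only terms of lower degree, and $\Theta$ is bijective. By (b), the algebra maps $\Delta\circ\Theta$ and $(\Theta\otimes\Theta)\circ\Delta$ agree on the generators, and so do $\varepsilon\circ\Theta$ and $\varepsilon$. By (c), the same holds for $\rho\circ\Theta$ and $\psi\circ\rho$.
\end{proof}

The proof also shows that, over $\mathbb Z$, the Hopf algebra $\mathrm{PNSym}$ is a free product of regraded copies of $(\Sigma,\star,\Delta)$. There is one copy for each positive indecomposable weighted biorder whose weights have greatest common divisor $1$.

\begin{theorem}\label{T:internal}
The map $\Phi:(\widehat\PP,\hp)\to(\widehat\PP,\bullet)$ is an isomorphism of algebras. It induces the isomorphism
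\[
(\widehat\Sigma,\hp)\to(\widehat\Sigma,\bullet),\qquad
f\mapsto\Bigl(\sum_{n\ge0}X_{(n)}\Bigr)\star f.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{L:Phi} and \eqref{E:triangular}. On the cocommutative bialgebra $T(V)$ we have $\Phi(f)=\mathrm{id}\star f$. So the displayed map is multiplicative. It is bijective because $\sum_nX_{(n)}$ is invertible for $\star$.
\end{proof}

\begin{remark}
The last remark of \cite[\S10]{AFM}, in the arXiv version of April 2015, states that the isomorphism known for $\widehat\Lambda$ has no analogue for $\widehat\Sigma$. It examines multiplication by $\sum_nX_{(n)}$ on the right, and asserts that multiplication on the left fails too. Theorem~\ref{T:internal} shows that the second assertion is incorrect. In the example used there,
\[
X_{(3)}\hp X_{(3)}=\sum_{t=0}^3X_{(t,t,3-t)},\qquad
X_{(n,3)}\bullet X_{(n,3)}=\sum_{t=0}^{\min(n,3)}X_{(n-t,t,t,3-t)},
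\]
with zero parts omitted. This agrees with the theorem.
\end{remark}

\section{From natural endomorphisms to symmetric functions}\label{S:nil}

Let $K=\bigoplus_nK_n$ be the kernel of $\pi:\PP\to\Lambda$. It is spanned by the differences $P_A-P_B$, where $A$ and $B$ are positive and have the same multiset of weights. The next theorem says exactly how far down a Heisenberg product of such elements can reach.

\begin{theorem}\label{T:nil}\leavevmode
\begin{enumerate}
\item For $n\ge1$, every internal product of $2n-1$ elements of $K_n$ is zero. For $n\ge3$, some internal product of $2n-2$ elements of $K_n$ is non-zero.
\item For $r\ge3$, the smallest degree that occurs in a Heisenberg product of $r$ elements of $K$ is exactly $\lceil r/2\rceil+1$.
\end{enumerate}
\end{theorem}

Over a field of characteristic zero, $(\Lambda_n,\bullet)$ is semisimple. In that case the theorem says that $K_n$ is the Jacobson radical of $(\PP_n,\bullet)$, and that this algebra has Loewy length $2n-1$ for $n\ge3$. The corresponding number for Solomon's descent algebra $\Sigma_n$ is $n-1$, by a theorem of Atkinson \cite{Atkinson}.

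For the proof we represent $\PP_n$ by pairs of faces of the braid arrangement. Pairs of faces with the same support form the Janus monoid of Aguiar and Mahajan \cite{AM}, whose connection with $\mathrm{PNSym}$ is discussed in \cite{Grinberg}. The upper bound comes from the usual counting of blocks in the face monoid. The main work is to show that it is attained over every ring.

Let $\FF$ be the set of ordered set partitions of $[n]$, called \emph{faces}. The product $FG$ lists the non-empty intersections $F_i\cap G_j$ lexicographically, comparing $i$ first. This makes $\FF$ a monoid whose unit is the face with one block.

Let $A=(I,a)$ be positive of degree $n$. For a map $u:[n]\to I$ with $|u^{-1}(i)|=a_i$ for all $i$, let $F_u$ and $G_u$ be the lists of its fibres in the coproduct order and the product order, respectively. Define
\[
\kappa:\PP_n\to\kk\FF\otimes(\kk\FF)^{\mathrm{op}},\qquad
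\kappa(P_A)=\sum_uF_u\otimes G_u.
\]

\begin{lemma}\label{L:kappa}
The map $\kappa$ is an injective morphism of algebras for the internal product.
\end{lemma}

\begin{proof}
A pair $(F_u,G_u)$ determines both $A$ and $u$, so $\kappa$ is injective. Given $u:[n]\to I$ and $v:[n]\to J$, consider $(u,v):[n]\to I\times J$. Its non-empty fibres form the face $F_uF_v$ in the coproduct order, and the face $G_vG_u$ in the product order. Grouping the maps $(u,v)$ by the sizes of their fibres gives \eqref{E:internal}.
\end{proof}

For $n\ge3$ and $i\in[n]$, put
\[
L_i=(\{i\},[n]\setminus\{i\}),\qquad R_i=([n]\setminus\{i\},\{i\}),\qquad d_i=L_i-R_i.
\]
There are four weighted biorders with weights $1$ and $n-1$. Their images under $\kappa$ are the sums over $i$ of $L_i\otimes L_i$, $R_i\otimes L_i$, $L_i\otimes R_i$ and $R_i\otimes R_i$. Hence $\kappa(K_n)$ contains
\[
\xi=\sum_id_i\otimes L_i\qquad\text{and}\qquad\eta=\sum_iL_i\otimes d_i.
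\]

\begin{lemma}\label{L:nonzero}
For $n\ge3$ we have $(\xi\eta)^{n-1}\ne0$.
\end{lemma}

Its proof is in Appendix~\ref{P:nonzero}.

\begin{proof}[Proof of Theorem~\ref{T:nil}]
(1) Call $G-G'$ a \emph{reordering} if the faces $G$ and $G'$ have the same blocks. Let $F$ be any face. If each block of $F$ lies in a block of $G$, then $FG=F=FG'$. Otherwise both $FG$ and $FG'$ have more blocks than $F$. Also, right multiplication by a face never lowers the number of blocks. Since a face has at most $n$ blocks, a product of faces and reorderings vanishes if it contains at least $n$ reorderings.

The image under $\kappa$ of a spanning element $P_A-P_B$ of $K_n$ is a sum of terms
\[
F\otimes G-F'\otimes G'=(F-F')\otimes G+F'\otimes(G-G'),
\]
where all four faces have the same blocks. Expand a product of $2n-1$ such terms. In each summand, one of the two tensor factors contains at least $n$ reorderings. So the product is zero. The non-vanishing statement follows from Lemmas~\ref{L:kappa} and~\ref{L:nonzero}.

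(2) By Lemma~\ref{L:Phi}, $\Phi$ maps $K$ into $\prod_nK_n$. Let $f_1,\dots,f_r\in K$. By (1), and since $K_0=0$, the element
\[
\Phi(f_1\hp\cdots\hp f_r)=\Phi(f_1)\bullet\dots\bullet\Phi(f_r)
\]
vanishes in all degrees $n\le\lceil r/2\rceil$. By \eqref{E:triangular}, so does $f_1\hp\cdots\hp f_r$.

Now let $n=\lceil r/2\rceil+1$. Then $n\ge3$ and $r\le2n-2$. By (1), some $r$ elements of $K_n$ have a non-zero internal product. By \eqref{E:bottom}, this is the component of degree $n$ of their Heisenberg product.
\end{proof}

\part{Appendix}
\appendix

\section{The remaining proofs}

\subsection{Proof of Lemma~\ref{L:matrix}}\label{P:matrix}

\begin{proof}
Fix $D$, and put $W=\Hom(D,D^{\otimes r})$. Let $R$ be an associative algebra, not necessarily unital, that is free of finite rank. Placing $R^*$ in degree $0$ makes $D\otimes R^*$ a non-counital coalgebra. Transposing $\phi_{D\otimes R^*}$ in the factors $R^*$ gives a linear map
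\[
\Omega_R:R^{\otimes r}\to W\otimes R.
\]
These maps are natural for algebra morphisms. If $R$ is nilpotent, then $D\otimes R^*$ is conilpotent, so $\Omega_R=0$.

Take $R=M_{2r+1}(\kk)$, with matrix units $E_{ij}$, and write $\Omega=\Omega_R$. Its values are matrices with entries in $W$. Naturality for the subalgebra $\kk E_{11}$ gives
\[
\Omega(E_{11}\otimes\dots\otimes E_{11})=\phi_D\otimes E_{11}.
\]
So it suffices to prove that $\Omega=0$.

Regard a tensor $G=E_{i_1j_1}\otimes\dots\otimes E_{i_rj_r}$ as a directed graph. Its edges are $i_t\to j_t$, labelled by $t$, and its vertices are the indices that occur. By naturality, $\Omega(G)$ is supported on the rows and columns indexed by vertices of $G$. Suppose that $\Omega\ne0$, and choose $G$ with $\Omega(G)\ne0$ and with as many vertices as possible. Since $G$ has at most $2r$ vertices, there is an unused index $v'$.

Let $e$ be an edge with head $v$, and suppose that $v$ also occurs as another head or as a tail. Let $G'$ be obtained by moving the head of $e$ to $v'$. It has more vertices than $G$, so $\Omega(G')=0$. Apply to every factor of $G'$ the automorphism
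\[
x\mapsto(1-E_{v'v})\,x\,(1+E_{v'v}).
\]
By naturality, $\Omega$ kills the result. The automorphism replaces each tail $v$ by the formal difference $v-v'$, and the head $v'$ of $e$ by $v'+v$. Expand the result as a signed sum of graphs. There are three kinds of terms.
\begin{itemize}
\item The graphs containing both $v$ and $v'$ are killed by $\Omega$, by maximality.
\item Exactly one graph avoids $v'$. It is $G$, with sign $+$.
\item A graph avoiding $v$ occurs only if $e$ is the only edge with head $v$. It is then $G$ with $v$ renamed $v'$, and its image under $\Omega$ has zero row $v$.
\end{itemize}
We draw two conclusions.
\begin{enumerate}
\item[(i)] No vertex of $G$ has in-degree at least $2$, since this would give $\Omega(G)=0$.
\item[(ii)] If $v$ has both an incoming and an outgoing edge, then row $v$ of $\Omega(G)$ is zero. This includes the case of a loop.
\end{enumerate}
Moving a tail instead, and using $x\mapsto(1+E_{vv'})\,x\,(1-E_{vv'})$, shows in the same way that no vertex has out-degree at least $2$. Hence $G$ is a disjoint union of directed paths and directed cycles.

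Suppose that $G$ is disconnected. Then its factors lie in a product $R_1\times R_2$ of two diagonal blocks, and each of the two projections kills at least one factor. Naturality gives $\Omega(G)=0$. If $G$ is a single path, its factors lie in the algebra of strictly upper triangular matrices for a suitable order of the indices. This algebra is nilpotent, so $\Omega(G)=0$. If $G$ is a single cycle, then (ii) applies to every vertex, and again $\Omega(G)=0$. Each case contradicts the choice of $G$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:nonzero}}\label{P:nonzero}

\begin{proof}
Put $s=n-1\ge2$. Writing the products in both tensor factors in $\kk\FF$, we have
\[
(\xi\eta)^s=\sum_{i,j\in[n]^s}
d_{i_1}L_{j_1}\cdots d_{i_s}L_{j_s}\ \otimes\ d_{j_s}L_{i_s}\cdots d_{j_1}L_{i_1}.
\]
If $\{i\}$ is a block of a face $F$, then $Fd_i=0$. In a product of $L$'s and $R$'s, each index that occurs forms a singleton block. Once $s$ distinct indices have occurred, all blocks are singletons. So in a non-zero term the index of each $d$ differs from all indices to its left, and those indices take at most $s-1$ values.

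Consider a non-zero term. The first tensor factor shows that $i_1,\dots,i_s$ are distinct, and that $j_t\in\{i_1,\dots,i_t\}$ for $t<s$. The second shows that $j_1,\dots,j_s$ are distinct. Hence $j_t=i_t$ for $t<s$. The indices to the left of $d_{j_1}$ take at most $s-1$ values, so $i_s\in\{j_2,\dots,j_s\}$. This forces $i_s=j_s$. Since $d_iL_i=d_i$, we obtain
\begin{equation}\label{E:power}
(\xi\eta)^{n-1}=\sum d_{i_1}\cdots d_{i_{n-1}}\otimes d_{i_{n-1}}\cdots d_{i_1},
\end{equation}
summed over all permutations $i=i_1\cdots i_n$ of $[n]$.

All faces in \eqref{E:power} have singleton blocks, so we write them as words. A permutation $i$ contributes to the coefficient of $w\otimes w'$ exactly when, for every $t<n$,
\begin{itemize}
\item the letters $i_t,\dots,i_n$ occupy consecutive positions in $w$, and
\item the letters $i_n,i_1,\dots,i_t$ occupy consecutive positions in $w'$.
\end{itemize}
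Its contribution is $(-1)^{k+k'}$, where $k$ and $k'$ count the letters to the right of $i_n$ in $w$ and in $w'$. In particular, $i_1$ is at an end of $w$ and is next to $i_n$ in $w'$. Likewise $i_{n-1}$ is at an end of $w'$ and is next to $i_n$ in $w$.

Take $w=12\cdots n$ and $w'=n\,1\,2\cdots(n-1)$. The condition on $i_1$ gives $i_n\in\{1,2,n\}$, and the condition on $i_{n-1}$ gives $i_n\ge n-2$. For $n\ge5$ this leaves $i_n=n$, and then the condition on $w$ forces $i=12\cdots n$. This permutation does contribute, so the coefficient of $w\otimes w'$ is $(-1)^{n-1}$.

For $n=3$ and $n=4$, the same conditions give the following complete lists.
\[
\begin{array}{c|c|l|c}
w&w'&\text{contributing permutations, with signs}&\text{coefficient}\\\hline
123&312&+123,\ \ -132,\ \ -321&-1\\
1234&4123&-1234,\ \ -1432&-2\\
1234&1243&+1432,\ \ +4132,\ \ +4312&3
\end{array}
\]
The first row settles $n=3$. The other two settle $n=4$, because $2$ and $3$ cannot both vanish in a non-zero ring.
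\end{proof}

\end{document}
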